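\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\AVR}{AVR}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short proof of two dichotomies for ancient Ricci flows\\ with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng, Wang and Zhang proved that if a noncollapsed ancient Ricci flow has a tangent flow at infinity which is not a Ricci-flat cone, then (1) $\Ric\ge0$ forces the asymptotic volume ratio to vanish at all times, and (2) $\Ric\ge\varepsilon Rg$ forces the manifold to be compact. We give a short proof of both theorems under the same hypotheses. One integration by parts on the smooth flow bounds the scalar curvature of the tangent flow from below. The first theorem then follows from the loss of mass of a solution to the heat equation, and the second from the Bonnet--Myers theorem. No volume estimate on the tangent flow or near its singular set is needed.
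\end{abstract}

\section{Introduction}

Perelman \cite[\S 11]{Per02} showed that a nonflat $\kappa$-solution blows down to a smooth Ricci shrinker and has zero asymptotic volume ratio. For shrinkers themselves, nonnegative Ricci curvature is enough for such a conclusion. In the nonflat case the scalar curvature has a positive lower bound by Ni \cite[Proposition 1.1]{Ni05}, and the asymptotic volume ratio vanishes by Carrillo--Ni \cite{CN09}.

The blow-down limits of a general noncollapsed ancient flow are Bamler's tangent flows at infinity \cite{Bam20b,Bam23}. They are shrinkers that may have singularities, so it takes work both to estimate them and to carry the estimates back to the flow. Deng, Wang and Zhang \cite{DWZ26} did this under Ricci curvature conditions and obtained two dichotomy theorems. The purpose of this paper is to simplify their proofs.

All manifolds below are connected and all time-slices are complete. As in \cite{DWZ26}, an ancient flow is \emph{noncollapsed} if its Nash entropy at some base point is bounded from below uniformly in the scale. When $\Ric_g\ge0$, the asymptotic volume ratio is
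\[
\AVR_g:=\lim_{r\to\infty}\frac{|B_g(x,r)|}{\omega_nr^n}.
\]
The remaining notions are recalled in \S 2.

Both dichotomies rest on the following version of Ni's estimate. It is the case of \cite[Theorem 1.1]{DWZ26} that they require; for the general case see Remark \ref{rem:general}.

\begin{Theorem}\label{thm:scalar}
Consider a noncollapsed ancient Ricci flow $(M^n,g_t)_{t\le0}$ with $\Ric\ge0$ whose curvature is bounded on compact time intervals. Let $(\cR_X,\fg,f_0)$ be the regular part of one of its tangent flows at infinity. If $\fg$ is not Ricci-flat, then $R_\fg\ge\delta$ on $\cR_X$ for some constant $\delta>0$.
\end{Theorem}

The proof in \cite{DWZ26} follows the integral curves of $\nabla f_0$. It uses the completeness of this vector field on $\cR_X$, the potential estimate of \cite{FL25}, and the scalar curvature estimate of \cite{CMZ24}. We keep the underlying idea, which goes back to \cite{Ni05}, that $R$ is nondecreasing in the direction of $\nabla f_0$. We use it in integrated form on the smooth manifold $M$, where Perelman's entropy formula controls the error, and none of these three inputs is needed.

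The first dichotomy concerns volume growth.

\begin{Theorem}[{\cite[Theorem 1.4]{DWZ26}}]\label{thm:avr}
Consider a noncollapsed ancient Ricci flow $(M^n,g_t)_{t\le0}$ whose curvature is bounded on compact time intervals. If $\Ric\ge0$ everywhere, then at least one of the following holds:
\begin{enumerate}[(i)]
\item all tangent flows at infinity are Ricci-flat cones;
\item $\AVR_{g_t}=0$ for every $t\le0$.
\end{enumerate}
\end{Theorem}

The original proof establishes a volume growth estimate on the tangent flow and transfers it to $M$ by cutting a large ball in two. The part with large curvature is handled by quantitative stratification and $\varepsilon$-regularity. The other part is handled by the convergence of points and parabolic neighborhoods within a correspondence. We replace all of this by the classical identity
\[
\frac{d}{dt}\int_Mu\,dg_t=-\int_MRu\,dg_t
\]
for solutions of the heat equation. If both (i) and (ii) failed, a solution of bounded mass on the rescaled flows would lose mass at a rate of at least $c/|t|$, which is not integrable at $t=0$.

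The second dichotomy is related to Hamilton's question of whether positively pinched Ricci curvature implies compactness. For a single metric, the answer is affirmative in dimension three \cite{LT25}, while a recent preprint of Yin \cite{Yin26} gives counterexamples in every higher dimension.

\begin{Theorem}[{\cite[Theorem 1.5]{DWZ26}}]\label{thm:pinch}
Consider a noncollapsed ancient Ricci flow $(M^n,g_t)_{t\le0}$ whose curvature is bounded on compact time intervals. If $\Ric\ge\varepsilon Rg$ everywhere for some $\varepsilon>0$, then at least one of the following holds:
\begin{enumerate}[(i)]
\item all tangent flows at infinity are Ricci-flat cones;
\item $M$ is compact.
\end{enumerate}
\end{Theorem}

Here we follow the plan of \cite[\S 5]{DWZ26}, which is to spread the scalar curvature bound by the heat equation and then apply Bonnet--Myers. Bamler's gradient estimate was used to spread such bounds in \cite[Proposition 5.2]{CMZ24} and \cite[Lemma 5.2]{DWZ26}. Our version, Lemma \ref{lem:spread}, makes the compactness theorem for conjugate heat flows and the covering argument unnecessary, and it serves in the proofs of all three theorems.

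We still rely on Bamler's structure theory for the basic description of a tangent flow in Theorem \ref{thm:tangent}, on which alternative (i) itself is based. That is our only use of the theory, and no result of \cite{DWZ26} is assumed. The volume estimates for metric solitons in \cite[Theorems 1.2 and 1.3]{DWZ26} are neither used nor reproved.

In \S 2 we state the results that we quote. Theorems \ref{thm:scalar}, \ref{thm:avr} and \ref{thm:pinch} are proved in \S 3, \S 4 and \S 5, respectively.

\section{Preliminaries}

Throughout, $(M^n,g_t)_{t\le0}$ is a noncollapsed ancient Ricci flow whose curvature is bounded on compact time intervals. Bamler's results are stated for closed manifolds, and they hold in this setting by \cite[Appendix A]{Bam21}. The maximum principle gives $R\ge0$.

\subsection{Heat kernel and entropy}

For $s<t$, let $d\nu_{x,t;s}=K(x,t;\cdot,s)\,dg_s$ be the conjugate heat kernel measure. It is a probability measure, and we put $\nu_{x,t;t}=\delta_x$. Since $(\partial_t-\Delta)R=2|\Ric|^2\ge0$,
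\begin{equation}\label{eq:super}
R_{g_t}(x)\ge\int_MR_{g_s}\,d\nu_{x,t;s}.
\end{equation}
Fix $y_0\in M$ and set $\nu_t:=\nu_{y_0,0;t}$. For $t<0$ write
\[
d\nu_t=(4\pi|t|)^{-n/2}e^{-f}dg_t,\qquad
\cN(|t|):=\int_Mf\,d\nu_t-\frac n2,\qquad
E:=\Ric+\nabla^2f-\frac{g_t}{2|t|}.
\]
Noncollapsing does not depend on the base point \cite[Corollary 5.11]{Bam20a}, so $\cN(\tau)\ge-Y$ for some $Y<\infty$ and all $\tau>0$. Let
\[
H_n:=\frac{(n-1)\pi^2}{2}+4,\qquad \Phi(r):=\int_{-\infty}^r(4\pi)^{-1/2}e^{-\sigma^2/4}\,d\sigma.
\]

\begin{Theorem}[{\cite[Proposition 3.12, Theorem 7.2, Theorem 4.1, Proposition 5.2]{Bam20a}}]\label{thm:heat}
The following hold.
\begin{enumerate}[(a)]
\item For each $t\le0$ there is a point $z_t\in M$, called an $H_n$-center, with $\int_Md_t^2(z_t,\cdot)\,d\nu_t\le H_n|t|$. In particular $z_0=y_0$.
\item For $t<0$ we have $f(\cdot,t)\ge \dfrac{d_t^2(z_t,\cdot)}{9|t|}-C(n,Y)$.
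\item Let $s<t\le 0$, let $S\subset M$ be a Borel set, and put $u(x)=\nu_{x,t;s}(S)$. Unless $u\equiv0$ or $u\equiv1$, the function $\Phi^{-1}\circ u$ is $(t-s)^{-1/2}$-Lipschitz with respect to $g_t$.
\item (Perelman's entropy formula) $\dfrac{d^2}{d\tau^2}\big(\tau\cN(\tau)\big)=-2\tau\displaystyle\int_M|E|^2\,d\nu_{-\tau}$.
\end{enumerate}
\end{Theorem}

By (d), the function $\tau\cN(\tau)$ is concave. It is at least $-Y\tau$, so its derivative is at least $-Y$. Hence
\begin{equation}\label{eq:Efinite}
\int_{-\infty}^{-1}|t|\int_M|E|^2\,d\nu_t\,dt<\infty.
\end{equation}

\subsection{Tangent flows at infinity}

Given $\lambda_i\to\infty$, put $g^i_t:=\lambda_i^{-1}g_{\lambda_it}$. We write $\nu^i$, $f^i$, $E^i$, $z^i_t$ for the objects above associated with $g^i$. Theorem \ref{thm:heat} applies to every $g^i$ with the same constants. A \emph{tangent flow at infinity} is an $\mathbb F$-limit of such a sequence $(M,g^i_t,\nu^i_t)$. We need only the following facts about it.

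\begin{Theorem}[{\cite[Theorems 2.4, 2.5, 2.18]{Bam20b}, \cite[Theorem 9.21]{Bam23}}]\label{thm:tangent}
A tangent flow at infinity is a metric soliton. The regular part of its model is a Riemannian manifold $(\cR_X,\fg)$, possibly incomplete, with a smooth function $f_0$ such that:
\begin{enumerate}[(a)]
\item The measure $d\nu:=(4\pi)^{-n/2}e^{-f_0}d\fg$ has total mass one on $\cR_X$. Moreover $\Ric_\fg+\nabla^2f_0=\frac12\fg$ and $R_\fg+|\nabla f_0|^2=f_0-W$, where $W$ is a constant.
\item For each $t<0$ there are open sets $U_i$ exhausting $\cR_X$ and embeddings $\psi_i:U_i\to M$ such that $|t|^{-1}\psi_i^*g^i_t\to\fg$ and $f^i(\cdot,t)\circ\psi_i\to f_0$ locally smoothly.
\item If $\fg$ is Ricci-flat, then the tangent flow is a Ricci-flat cone.
\end{enumerate}
\end{Theorem}

Let $F:\mathbb R^2\times[0,\infty)\to\mathbb R$ be lower semicontinuous and bounded from below. Then, for each $t<0$,
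\begin{equation}\label{eq:fatou}
\liminf_{i\to\infty}\int_MF\big(|t|R_{g^i_t},\,f^i,\,|t||\nabla f^i|^2\big)\,d\nu^i_t\ \ge\ \int_{\cR_X}F\big(R_\fg,\,f_0,\,|\nabla f_0|^2\big)\,d\nu.
\end{equation}
Indeed, all the measures have mass one, so we may add a constant and assume $F\ge0$. Now restrict the integrals to $\psi_i(U_i)$ and apply (b) and Fatou's lemma.

\section{Scalar curvature estimates}

In this section we fix a tangent flow at infinity and a sequence $g^i$ converging to it.

\subsection{Spreading a lower bound}

A set that is large for $\nu_s$ is also large for the heat kernels based near a later $H_n$-center. To state this precisely, for $0<p<1$, $A>0$ and $s<t\le0$ put
\[
\Psi(p,A,s,t):=\Phi\left(\Phi^{-1}(p^2)-\frac{A+\sqrt{2H_n|t|/p}}{\sqrt{t-s}}\right).
\]
This number is positive, and it tends to $1$ as $p\to1$.

\begin{Lemma}\label{lem:spread}
If $S\subset M$ is a Borel set with $\nu^i_s(S)\ge p$, then
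\[
\nu^i_{x,t;s}(S)\ge\Psi(p,A,s,t)\quad\text{for all }x\in B_{g^i_t}(z^i_t,A).
\]
\end{Lemma}

\begin{proof}
Put $u(x)=\nu^i_{x,t;s}(S)\in[0,1]$. Let $B$ be the closed $g^i_t$-ball of radius $\sqrt{2H_n|t|/p}$ about $z^i_t$, and let $m=\max_Bu$. By Theorem \ref{thm:heat}(a), $\nu^i_t(M\setminus B)\le p/2$. The reproduction formula gives
\[
p\le\nu^i_s(S)=\int_Mu\,d\nu^i_t\le m+(1-m)\frac p2,
\]
so $m\ge p/(2-p)\ge p^2$. Now apply Theorem \ref{thm:heat}(c) between $x$ and a point of $B$ where $u=m$.
\end{proof}

\begin{Corollary}\label{cor:spread}
Suppose that $\nu(\{R_\fg>a\})>p>0$, where $a>0$. Then for any $A>0$ and $s<t\le0$, and for all large $i$,
\[
R_{g^i_t}\ge\frac a{|s|}\Psi(p,A,s,t)\quad\text{on }B_{g^i_t}(z^i_t,A).
\]
\end{Corollary}

\begin{proof}
By \eqref{eq:fatou}, the set $S_i=\{|s|R_{g^i_s}>a\}$ has $\nu^i_s(S_i)\ge p$ for large $i$. By \eqref{eq:super} and $R\ge0$, we have $R_{g^i_t}(x)\ge\frac a{|s|}\nu^i_{x,t;s}(S_i)$. Apply Lemma \ref{lem:spread}.
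\end{proof}

\subsection{A uniform lower bound}

The idea is as follows. Corollary \ref{cor:spread} shows that $|\nabla f_0|$ is large wherever $R_\fg$ is small. There the vector field $e^{-f_0}\nabla f_0$ has negative divergence. On the other hand, this field points out of the region $\{R_\fg<\delta\}$, because $\Ric\ge0$. The divergence theorem should therefore force the region to be empty. To avoid the singularities, we apply it on $M$, with $f-W-|\nabla f|^2$ in place of $R$.

\begin{proof}[Proof of Theorem \ref{thm:scalar}]
By \eqref{eq:Efinite} and scaling, $\int_{-2}^{-1}\int_M|E^i|^2\,d\nu^i_t\,dt\to0$. After passing to a subsequence, we can therefore fix $t\in[-2,-1]$ such that
\begin{equation}\label{eq:Esmall}
\int_M|E^i|\,d\nu^i_t\longrightarrow0.
\end{equation}

\emph{Step 1: the choice of $\delta$.}
The tensor $\Ric_\fg$ is nonnegative and not identically zero, so $\nu(\{R_\fg>a\})>0$ for some $a>0$. By Theorem \ref{thm:heat}(b), the set $\{f^i(\cdot,t)<W+n+1\}$ lies in $B_{g^i_t}(z^i_t,A)$ for some $A$ independent of $i$. Corollary \ref{cor:spread}, with $s=-3$, gives $\delta\in(0,1]$ such that $|t|R_{g^i_t}\ge\delta$ on this set for large $i$. In the limit, $R_\fg\ge\delta$ on $\{f_0<W+n+1\}$. Consequently
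\begin{equation}\label{eq:biggrad}
|\nabla f_0|^2=f_0-W-R_\fg>n\quad\text{on }\{R_\fg<\delta\}.
\end{equation}

\emph{Step 2: integration by parts.}
We compute on $M$ with the metric $g=|t|^{-1}g^i_t$, and write $f=f^i(\cdot,t)$ and $E=E^i(\cdot,t)$. Thus $d\nu^i_t=(4\pi)^{-n/2}e^{-f}dg$ and $E=\Ric+\nabla^2f-\frac12g$. Set
\[
h:=f-W-|\nabla f|^2.
\]
Since $\Ric\ge0$,
\begin{align}
\langle\nabla h,\nabla f\rangle&=2(\Ric-E)(\nabla f,\nabla f)\ge-2|E||\nabla f|^2,\label{eq:h}\\
\Delta f&=\tfrac n2-R+\tr E\le\tfrac n2+\sqrt n\,|E|.\label{eq:lap}
\end{align}
Choose a smooth nonincreasing function $\chi$ that equals $1$ on $(-\infty,-1]$, is positive on $(-\infty,0)$, and vanishes on $[0,\infty)$. Fix $L>W$ and put
\[
\varphi:=\chi(h-\delta)\,\chi(f-L).
\]
This function has compact support by Theorem \ref{thm:heat}(b). Wherever $\chi'(h-\delta)\chi(f-L)\ne0$, we have $h>-1$ and $f<L$, hence $|\nabla f|^2<L-W+1$. So \eqref{eq:h} and $\chi'\le0$ give
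\[
\langle\nabla\varphi,\nabla f\rangle
=\chi'(h-\delta)\chi(f-L)\langle\nabla h,\nabla f\rangle+\chi(h-\delta)\chi'(f-L)|\nabla f|^2\le C|E|.
\]
Here and in the next display, $C$ denotes a constant independent of $i$. Combining this with \eqref{eq:lap} and $\int_M\operatorname{div}(\varphi e^{-f}\nabla f)\,dg=0$, we obtain
\[
\int_M\varphi\Big(|\nabla f|^2-\frac n2\Big)d\nu^i_t
=\int_M\Big(\varphi\Big(\Delta f-\frac n2\Big)+\langle\nabla\varphi,\nabla f\rangle\Big)d\nu^i_t
\le C\int_M|E|\,d\nu^i_t.
\]
The right side tends to zero by \eqref{eq:Esmall}. The integrand on the left is a continuous function of $f$ and $|\nabla f|^2$, and it is at least $-n/2$. Since $f_0-W-|\nabla f_0|^2=R_\fg$, inequality \eqref{eq:fatou} yields
\[
\int_{\cR_X}\chi(R_\fg-\delta)\,\chi(f_0-L)\Big(|\nabla f_0|^2-\frac n2\Big)d\nu\le0.
\]
By \eqref{eq:biggrad}, this integrand is positive on the open set $\{R_\fg<\delta,\ f_0<L\}$, and it vanishes elsewhere. That set is therefore empty. As $L$ is arbitrarily large, $R_\fg\ge\delta$ on $\cR_X$.
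\end{proof}

\begin{Corollary}\label{cor:main}
In the situation of Theorem \ref{thm:scalar}, for any $A>0$ and $s<t\le0$, and for all large $i$,
\[
R_{g^i_t}\ge\frac{\delta}{4|s|}\quad\text{on }B_{g^i_t}(z^i_t,A).
\]
\end{Corollary}

\begin{proof}
We have $\nu(\{R_\fg>\delta/2\})=1$. Apply Corollary \ref{cor:spread} with $a=\delta/2$ and with $p$ so close to $1$ that $\Psi(p,A,s,t)\ge1/2$.
\end{proof}

\begin{Remark}\label{rem:general}
This remark is not used below. In \cite[Theorem 1.1]{DWZ26}, the soliton is any non-Ricci-flat noncollapsed $\mathbb F$-limit metric soliton with $\Ric\ge0$ on its regular part. The same computation covers this case if one quotes more. The bound $R_\fg\ge c/(f_0-W+C)$ of \cite[Theorem 1.4]{CMZ24} gives \eqref{eq:biggrad}. Step 2 is then carried out on $\cR_X$, with $E=0$ and $h=R_\fg$. The field $\varphi e^{-f_0}\nabla f_0$ is bounded and has bounded support by \cite[Theorem 1.1]{CMZ24}. The cutoff functions of \cite[Proposition 1.6]{CMZ24} vanish near the singular set, and on bounded sets they tend to $1$ in $W^{1,1}$, so they justify the integration by parts. They were used in a similar way in \cite[\S 3.1]{WZ26}.
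\end{Remark}

\section{Ancient flows with nonnegative Ricci curvature}

We first recall the standard fact that $\AVR_{g_t}$ is nonincreasing in $t$ (cf.\ \cite[Lemma 4.3]{DWZ26}). Let $t_1<t_2\le0$. The curvature is bounded on $[t_1,t_2]$, so \cite[Lemma 8.3(b)]{Per02} gives $d_{t_1}\le d_{t_2}+C$ for some constant $C$. Also $dg_{t_2}\le dg_{t_1}$, because $R\ge0$. Hence $|B_{g_{t_2}}(x,r)|_{g_{t_2}}\le|B_{g_{t_1}}(x,r+C)|_{g_{t_1}}$, and we let $r\to\infty$.

In particular, nothing is lost by basing tangent flows at the final time. For an earlier base time, one applies the argument to the flow restricted to times up to that one, and then uses this monotonicity.

\begin{proof}[Proof of Theorem \ref{thm:avr}]
Suppose that (i) fails. By Theorem \ref{thm:tangent}(c), some tangent flow at infinity has a regular part that is not Ricci-flat, so Corollary \ref{cor:main} applies to the corresponding sequence $g^i$. Fix $t_0\le0$ and put $v:=\AVR_{g_{t_0}}$.

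Let $S_i$ be the closed $g^i_{-1}$-ball of radius $\sqrt{2H_n}$ about $z^i_{-1}$. Then $\nu^i_{-1}(S_i)\ge1/2$ by Theorem \ref{thm:heat}(a). Let
\[
u_i(x,t):=\nu^i_{x,t;-1}(S_i)
\]
be the solution of the heat equation on $(M,g^i_t)$ whose value at time $-1$ is the indicator function of $S_i$. For each $i$ the curvature is bounded on $[-1,0]$, so $u_i$ and its gradient have Gaussian decay in space (see \cite{CTY11}). Thus $\frac d{dt}\int_Mu_i\,dg^i_t=-\int_MR_{g^i_t}u_i\,dg^i_t$. Integrating in time and using Bishop--Gromov, we get
\begin{equation}\label{eq:mass}
\int_{-1}^0\int_MR_{g^i_t}u_i\,dg^i_t\,dt\le|S_i|_{g^i_{-1}}\le\omega_n(2H_n)^{n/2}.
\end{equation}

Now fix $t\in[-\frac12,0)$ and let $B_i=B_{g^i_t}(z^i_t,1)$. For all large $i$ we have:
\begin{itemize}
\item $u_i(\cdot,t)\ge\Psi(\frac12,1,-1,t)\ge\Psi(\frac12,1,-1,-\frac12)=:c_n>0$ on $B_i$, by Lemma \ref{lem:spread};
\item $R_{g^i_t}\ge\dfrac{\delta}{8|t|}$ on $B_i$, by Corollary \ref{cor:main} with $s=2t$;
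\item $|B_i|_{g^i_t}\ge\omega_n\AVR_{g_{\lambda_it}}\ge\omega_nv$, by Bishop--Gromov and because $\lambda_it\le t_0$.
\end{itemize}
Therefore
\[
\liminf_{i\to\infty}\int_MR_{g^i_t}u_i\,dg^i_t\ge\frac{c_n\omega_n\delta v}{8|t|}\qquad\text{for every }t\in[-\tfrac12,0).
\]
The integrands are nonnegative, so Fatou's lemma and \eqref{eq:mass} give
\[
\int_{-1/2}^0\frac{c_n\delta v}{8|t|}\,dt\le(2H_n)^{n/2}.
\]
This forces $v=0$. Since $t_0$ was arbitrary, (ii) holds.
\end{proof}

\section{Ancient flows with pinched Ricci curvature}

\begin{proof}[Proof of Theorem \ref{thm:pinch}]
Since $R\ge0$, the pinching condition implies $\Ric\ge0$. Suppose that (i) fails. As in \S 4, Corollary \ref{cor:main} applies to some sequence $g^i$. Use it with $s=-1$, $t=0$ and $A=2\ell$, where $\ell:=2\pi\sqrt{(n-1)/(\varepsilon\delta)}$. For large $i$ we obtain
\[
\Ric_{g^i_0}\ge\frac{\varepsilon\delta}{4}\,g^i_0\quad\text{on }B_{g^i_0}(y_0,2\ell).
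\]
By the Bonnet--Myers argument, no minimizing $g^i_0$-geodesic starting at $y_0$ has length greater than $\ell$. Hence the complete manifold $(M,g^i_0)$ is bounded, and so $M$ is compact.
\end{proof}

\end{document}
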